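# A short proof that generalized quaternion group algebras have separable deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginosar proved that the group algebras of the generalized quaternion and dihedral groups of order $2^n$, over a field containing $\mathbb F_{2^{n-2}}$, deform to separable algebras with the same matrix sizes as the complex group algebras. We give a one-page proof using four explicit relations. The deformation is defined over $\mathbb F_2[t]$, so the result holds over every field of characteristic $2$.

## 1. Introduction

Let $G$ be a finite group and $k$ a field. A *deformation* of $kG$ is an algebra $k((t))\otimes_{k[[t]]}L$, where $L$ is a $k[[t]]$-algebra that is free of finite rank and satisfies $L/tL\cong kG$. It is *separable* if it becomes a product of matrix algebras over $\overline{k((t))}$. A separable deformation is *strong* if the sizes of these matrix algebras, with multiplicity, are those occurring in $\mathbb CG$. The Donald–Flanigan conjecture [2] asserts that $kG$ always has a separable deformation.

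Throughout, $n\ge3$, $q=2^{n-2}$, and $G$ is one of the following groups of order $4q$:
$$
\begin{aligned}
Q_{2^n}&=\langle x,y\mid x^{2q}=1,\ yx=x^{-1}y,\ y^2=x^q\rangle,\\
D_{2^n}&=\langle x,y\mid x^{2q}=1,\ yx=x^{-1}y,\ y^2=1\rangle .
\end{aligned}
$$
In both cases $\mathbb CG\cong\mathbb C^4\times M_2(\mathbb C)^{q-1}$. By Maschke's theorem, only characteristic $2$ is of interest.

### Previous results

Barnea and Ginosar [1] constructed a strong separable deformation of $kQ_8$ for every field $k$ of characteristic $2$. Ginosar [5] constructed strong separable deformations of $kQ_{2^n}$ and $kD_{2^n}$ for all $n$, assuming $\mathbb F_q\subseteq k$. To my knowledge, this is the best known result for $Q_{2^n}$ with $n\ge4$, and [5] contains the only proof.

The dihedral case goes back to Erdmann and Schaps [3]; see also [4]. Ginosar and Amsalem [6] later turned the last step of the method of [1, 5] into a general theorem. That theorem takes as input a deformation of a normal subgroup algebra together with its automorphism, and constructing these is most of the work in [5].

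### What is new

The main contribution is a much shorter proof of the theorem of [5]. The proof gives the following stronger statement.

**Theorem.** *There is an $\mathbb F_2[t]$-algebra $\Lambda$ with the following properties.*

1. *$\Lambda$ is free of rank $4q$ over $\mathbb F_2[t]$.*
2. *$\Lambda/t\Lambda\cong\mathbb F_2G$.*
3. *For every algebraically closed field $K$ of characteristic $2$ and every $\tau\in K\setminus\{0,1\}$, the specialization $t\mapsto\tau$ gives*
$$K\otimes_{\mathbb F_2[t]}\Lambda\;\cong\;K^4\times M_2(K)^{q-1}.$$

**Corollary.** *For every field $k$ of characteristic $2$, the algebras $kQ_{2^n}$ and $kD_{2^n}$ have strong separable deformations.*

To deduce the corollary, take $L=k[[t]]\otimes_{\mathbb F_2[t]}\Lambda$ and apply (3) with $K=\overline{k((t))}$ and $\tau=t$. This is the theorem of [5] without the hypothesis $\mathbb F_q\subseteq k$.

### The idea

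In $\mathbb F_2G$ the class sum $s=x+x^{-1}$ is central, it satisfies $s^q=0$, and conjugation by $y$ is the translation $x\mapsto x+s$. We keep $s$ as a separate generator, leave the translation unchanged, and deform $s^q$ to $s^q+ts$. This polynomial is separable, which splits the algebra into four-dimensional pieces. It is also additive, which makes $x^q+tx$ invariant under the translation.

## 2. Proof of the theorem

Put
$$
R=\mathbb F_2[t,s]/(s^q+ts),\qquad e=t(s^{q-1}+t)\in R,\qquad\text{so that}\qquad se=0 .
$$
Let $\Lambda$ be the $R$-algebra generated by $x$ and $y$, with $R$ central, subject to
$$
x^2+(s+e)x+1=0,\qquad yx=(x+s)y,\qquad y^2+ey=w, \tag{$*$}
$$
where $w=x^q+tx$ if $G=Q_{2^n}$, and $w=1$ if $G=D_{2^n}$.

### (1) Freeness

The polynomial $h(x)=x^2+(s+e)x+1$ satisfies $h(x+s)=h(x)+se=h(x)$. Hence $\sigma(x)=x+s$ defines an $R$-algebra automorphism of $B=R[x]/(h)$ with $\sigma^2=1$. By $(*)$,
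$$\Lambda=B[y;\sigma]/(y^2+ey+w),$$
where $B[y;\sigma]$ is the skew polynomial ring, in which $yb=\sigma(b)y$ for $b\in B$. Each of the three terms is central in that ring:

- $y^2$ is central because $\sigma^2=1$.
- $ey$ is central because $\sigma$ is the identity modulo $s$, and $se=0$.
- $w$ is central because $\sigma$ fixes it: $\sigma(x^q+tx)=x^q+tx+(s^q+ts)=x^q+tx$.

Division with remainder by this central monic quadratic shows that $\Lambda$ is free over $B$ with basis $1,y$. So $\Lambda$ is free of rank $4$ over $R$, and $R$ is free of rank $q$ over $\mathbb F_2[t]$.

### (2) The fibre at $t=0$

Modulo $t$ we have $e=0$ and $s^q=0$. The first relation in $(*)$ becomes $x(x+s)=1$, so $x$ is a unit and $s=x+x^{-1}$. Then $0=s^q=x^q+x^{-q}$, so $x^{2q}=1$. The other two relations become $yx=x^{-1}y$ and $y^2=x^q$ (respectively $y^2=1$).

These are the relations of $G$, so we obtain a surjection $\mathbb F_2G\to\Lambda/t\Lambda$. It is an isomorphism because both sides have dimension $4q$.

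### (3) The fibre at $t=\tau\ne0,1$

The polynomial $s^q+\tau s$ has derivative $\tau\neq0$, so it has $q$ distinct roots $\lambda\in K$. By the Chinese remainder theorem,
$$K\otimes_{\mathbb F_2[t]}\Lambda\cong\prod_\lambda A_\lambda ,$$
where $A_\lambda$ is the $K$-algebra defined by $(*)$ with $t=\tau$ and $s=\lambda$. Each $A_\lambda$ has dimension $4$, since $\Lambda$ is free of rank $4$ over $R$.

*The root $\lambda=0$.* Here $e=\tau^2$ and $x,y$ commute, so
$$A_0=K[x,y]/(x^2+\tau^2x+1,\ \ y^2+\tau^2y+w).$$
As $\tau^2\ne0$, the first quadratic has two distinct roots $x$, and for each of them the second has two distinct roots $y$. Thus $A_0\cong K^4$.

*The $q-1$ roots $\lambda\ne0$.* Here $e=0$, and $x^2+\lambda x+1$ has two distinct roots $\xi$ and $\xi+\lambda=\xi^{-1}$. Being $\sigma$-invariant, $w$ takes the same value $c$ at both. In the dihedral case $c=1$. In the quaternion case $c\ne0$, since otherwise $\xi^{q-1}=\tau=\xi^{-(q-1)}$, which forces $\tau^2=1$ and hence $\tau=1$. The matrices
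$$
x\mapsto\begin{pmatrix}\xi&0\\0&\xi+\lambda\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}0&c\\1&0\end{pmatrix}
$$
satisfy $(*)$. The first generates the algebra of diagonal matrices, and since $c\neq0$ the two together generate $M_2(K)$. Comparing dimensions gives $A_\lambda\cong M_2(K)$.

This proves the theorem. $\blacksquare$

## 3. Comparison with the earlier proof

Several ingredients come from [1, 5]. Those papers also write the deformation as a skew polynomial ring modulo a central quadratic, whose linear term is supported where the involution acts trivially. Our element $w$ is, up to a change of parameter, the constant term $x^q+t^{q-1}x$ used in [5]. Indeed, if $\mathbb F_q\subseteq k$ and we replace $t$ by $t^{q-1}$, the nonzero roots $\lambda$ become $at$ with $a\in\mathbb F_q^*$, and we recover the noncommutative components found there.

The difference lies in the deformation of the cyclic subgroup algebra and its involution. In [5] that algebra is presented with one generator and a relation of degree $2q$, assembled from its irreducible factors. The involution is then a polynomial of degree $2q-1$, whose coefficients must be chosen to fit the relation. With the extra generator $s$, the involution is simply $x\mapsto x+s$, and there is nothing to choose. The table shows the effect on each step.

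| Step in [5] | In this proof |
|---|---|
| Lemma 2.1: iterated reduction of $x^q$ modulo each quadratic factor | $(x+s)^q=x^q+s^q$ |
| Lemma 2.2: choice of four power series by solving a linear system with $t$-adic estimates | Not needed |
| Lemma 2.3: factor-by-factor proof that a polynomial of degree $2q-1$ induces an involution | $h(x+s)=h(x)$ |
| Lemma 2.4 and §2.3: centrality via primitive idempotents, whose denominators are then cleared | $se=0$ and $\sigma(w)=w$ |
| §3: central simplicity of crossed products | Two $2\times2$ matrices |

No result from the references is used in Section 2.

## References

1. N. Barnea and Y. Ginosar, *A separable deformation of the quaternion group algebra*, Proc. Amer. Math. Soc. **136** (2008), 2675–2681. arXiv:0704.1556.
2. J. D. Donald and F. J. Flanigan, *A deformation-theoretic version of Maschke's theorem for modular group algebras: the commutative case*, J. Algebra **29** (1974), 98–102.
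3. K. Erdmann and M. Schaps, *Deformation of tame blocks and related algebras*, in: Quantum Deformations of Algebras and Their Representations, Israel Math. Conf. Proc. **7** (1993), 25–44.
4. M. Gerstenhaber, A. Giaquinto and M. E. Schaps, *The Donald–Flanigan problem for finite reflection groups*, arXiv:math/0008058.
5. Y. Ginosar, *Separable deformations of the generalized quaternion group algebras*, arXiv:1902.04296.
6. Y. Ginosar and A. Amsalem, *An inductive method for separable deformations*, arXiv:2306.16727.
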